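# Outliers of inhomogeneous non-Hermitian random matrices: a short proof by factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han proved that a broad class of random matrices with $\mathbb EXX^*=\mathbb EX^*X=I$ and $\mathbb EX^2=\rho I$ have spectrum near a filled ellipse, and that each eigenvalue $\mu$ of a bounded-rank perturbation with $|\mu|>1$ creates an outlier near $\mu+\rho/\mu$. We give a short, self-contained proof. On functions of low degree, multiplication by $1-wX+\rho w^2$ almost factors as $(1-wA)(1-wB)$, where $A$ and $B$ are almost contractions. Expanding the inverse in a geometric series gives both the confinement of the spectrum and the isotropic law. The argument also weakens the hypotheses and improves the rate of convergence.

## 1. Introduction

### 1.1 Han's theorem

Fix $\rho\in\mathbb C$ with $|\rho|\le1$. Put
$$\mathcal E_\rho=\{x+\rho\bar x:|x|\le1\},\qquad \mathcal E_{\rho,\varepsilon}=\{z:\operatorname{dist}(z,\mathcal E_\rho)\le\varepsilon\},\qquad J(\lambda)=\lambda+\rho/\lambda .$$
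The *predicted outliers* of a matrix $C$ are the numbers $J(\mu)$, where $\mu$ runs over the eigenvalues of $C$ with $|\mu|>1$. Eigenvalues are always counted with algebraic multiplicity.

Throughout, $Z$ is a centered $N\times N$ complex random matrix of one of two kinds.

* **Independent sum:** $Z=\sum_{i=1}^nZ_i$, where the $Z_i$ are independent and centered, and $\|Z_i\|\le R$ almost surely.
* **Gaussian:** $Z$ is a linear combination of deterministic matrices with independent standard real Gaussian coefficients. In this case we set $R=0$.

In both cases let
$$v^2=\|\operatorname{Cov}(Z)\|=\sup_{\|\Phi\|_{\rm HS}=1}\mathbb E|\operatorname{Tr}(\Phi Z)|^2 .$$

The main theorem of [H1] is the following "master theorem", from which its results on band matrices and products are deduced.

**Theorem** (Han [H1, Theorems 1.11 and 1.13]). *Suppose that $\mathbb EZZ^*=\mathbb EZ^*Z=I$ and $\mathbb EZ^2=(\rho+o(1/\log N))I$. Suppose also that either*

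* *$Z$ is Gaussian and $v=o((\log N)^{-3/2})$, or*
* *$Z$ is an independent sum, $v\le(\log N)^{-2}$ and $R=o((\log N)^{-2})$.*

*Then the following hold for every $\varepsilon>0$.*

1. *With probability $1-O(N^{-1.5})$, all eigenvalues of $Z$ lie in $\mathcal E_{\rho,\varepsilon}$.*
2. *Let $C$ be deterministic, of bounded rank and norm, with no predicted outlier in $\mathcal E_{\rho,3\varepsilon}\setminus\mathcal E_{\rho,\varepsilon}$ and with $j$ predicted outliers outside $\mathcal E_{\rho,3\varepsilon}$. With probability $1-O(N^{-1.4})$, the matrix $Z+C$ has exactly $j$ eigenvalues outside $\mathcal E_{\rho,2\varepsilon}$, and they match those predicted outliers up to $O((\log\log N)^{-3/4})$.*

Han also assumes a bound on a weak variance parameter $\sigma_*\le v$, which we will not need.

### 1.2 Results

We allow a small deterministic part. Let $X=M+Z$ with $M$ deterministic, and assume
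$$\mathbb EZZ^*\preceq I,\qquad \mathbb EZ^*Z\preceq I. \tag{1}$$
Define
$$\delta=v\sqrt{\log N}+R\log N+\|\mathbb EZ^2-\rho I\|+\|M\|+1/N .$$

**Theorem 1 (outliers).** *Fix $0<\varepsilon_1<\varepsilon_2<\varepsilon_3$, an integer $r\ge1$, and $b,\kappa>0$. There are $c,K>0$, depending only on these numbers, with the following property.*

*Assume (1) and $\delta\le c$. Let $C$ be deterministic with $\operatorname{rank}C\le r$ and $\|C\|\le b$. Suppose $C$ has no predicted outlier in $\mathcal E_{\rho,\varepsilon_3}\setminus\mathcal E_{\rho,\varepsilon_1}$, and let $\zeta_1,\dots,\zeta_j$ be its predicted outliers outside $\mathcal E_{\rho,\varepsilon_3}$. Then, with probability at least $1-N^{-\kappa}$, the matrix $X+C$ has exactly $j$ eigenvalues outside $\mathcal E_{\rho,\varepsilon_2}$, and they can be labelled $z_1,\dots,z_j$ so that*
$$|z_i-\zeta_i|\le K\delta^{1/r}.$$

Under Han's hypotheses $\delta=o(1/\log N)$. Theorem 1 therefore contains both of his conclusions, the first being the case $C=0$. It follows from a resolvent estimate.

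**Theorem 2 (isotropic law).** *Fix $\eta,\kappa>0$. There are $c,K>0$, depending only on $\eta$ and $\kappa$, with the following property. Assume (1) and $\delta\le c$, and let $u,u'$ be deterministic unit vectors. With probability at least $1-N^{-\kappa}$, simultaneously for all $|\lambda|\ge1+\eta$, the matrix $G(\lambda)=\lambda\,(J(\lambda)-X)^{-1}$ exists and satisfies*
$$\|G(\lambda)\|\le K,\qquad |u^*G(\lambda)u'-u^*u'|\le K\delta .$$

### 1.3 Previous work and what is new

The outlier theorem is due to Tao [Ta] for i.i.d. matrices and to O'Rourke and Renfrew [OR] for dense elliptic matrices. For sparse matrices with independent entries, the spectral radius has been bounded by the trace method [BBK, H2]. In particular, [H2] reaches the optimal sparsity for independent Gaussian entries.

To my knowledge, the only proof of the general theorem is Han's. It Hermitizes $X-z$ and identifies the spectrum of an associated free operator, using a matrix Dyson equation and the known spectrum of a free elliptic element. It returns to $X$ through the intrinsic freeness theorems of Bandeira, Boedihardjo and van Handel [BBvH] and the universality theorems of Brailovskaya and van Handel [BvH]. The isotropic law then requires two resolvent concentration inequalities, net arguments and the removal of a regularization. Tropp [Tr] has since given a more elementary approach to the universality step.

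**The proof below uses none of these ingredients.** Its tools are the Cauchy–Schwarz and Markov inequalities, geometric series, the classical central limit theorem and Rouché's theorem. It involves no path counting. It also proves more:

* It needs only $v=o((\log N)^{-1/2})$ and $R=o((\log N)^{-1})$. The condition on $v$ is optimal (Section 6).
* The matrix $\mathbb EZ^2$ need not be scalar and may approach $\rho I$ at any rate.
* The error $(\log\log N)^{-3/4}$ improves to $\delta^{1/r}$.
* In the finite-moment applications, the entries need not be symmetrically distributed.

The idea is to split multiplication by $X$ into a part $A$ that lowers degree, a part $B$ that raises degree, and a small remainder. Up to degree of order $\log N$, one estimate (Lemma 3) shows that $A$ and $B$ have norm at most $1+o(1)$ and that $AB=\rho+o(1)$. Hence
$$1-wX+\rho w^2\approx(1-wA)(1-wB),$$
and the right side can be inverted for $|w|$ bounded away from $1$ in the unit disc.

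Splitting a random matrix into creation and annihilation operators, and bounding these in low degree, is the method of Bandeira, Kunisky, Nizić-Nikolac, Pesenti and Wang [BKNPW] for norms of Gaussian matrices. The Cauchy–Schwarz step in Lemma 3(b) is an independent-sum counterpart of their Proposition 1.3. They also announce forthcoming norm bounds for independent sums. Heidary [He] uses a related three-part splitting for sparse embeddings.

The leading term in (8) below is the Wick formula behind the Haagerup inequality for semicircular systems; see [BS]. Chebyshev polynomials are a familiar tool at the spectral edge [FS], and the determinant reduction in Section 5 is the standard one from [Ta, OR]. The contribution here is the approximate factorization, which turns low-degree bounds directly into control of the non-Hermitian resolvent.

Below, $K$ denotes constants that may change from line to line and depend only on the fixed parameters. Since $\delta\ge1/N$, taking $c$ small forces $N$ to be large.

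## 2. Splitting the multiplication operator

In this section $Z$ is an independent sum. Work on a product probability space on which $Z_i$ depends only on the coordinate $\omega_i$. Random matrices act by multiplication on square-integrable random vectors. We write $\langle f,g\rangle=\mathbb Ef^*g$ and $\|f\|_2^2=\langle f,f\rangle$.

Let $E_i$ be integration over $\omega_i$, and let $Q_i=1-E_i$. These are commuting orthogonal projections. Thus $L^2$ is the orthogonal sum, over $S\subseteq[n]$, of the ranges of $\prod_{i\in S}Q_i\prod_{i\notin S}E_i$. This is the Hoeffding, or Efron–Stein, decomposition. A scalar or vector function has *degree at most $k$* if only sets with $|S|\le k$ occur in it. In that case
$$\sum_i\|Q_if\|_2^2\le k\|f\|_2^2, \tag{2}$$
because $\sum_iQ_i$ acts as $|S|$ on the component indexed by $S$.

For $Y\in\{Z,Z^*\}$, with summands $Y_i$, define the operator $A_Y=\sum_iE_iY_i$. Its adjoint is $A_Y^*=\sum_iY_i^*E_i$. Centering gives $E_iY_iE_i=0$, so
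$$X=A+B+D,\qquad A=A_Z,\qquad B=A_{Z^*}^*=\sum_iZ_iE_i,\qquad D=M+\sum_iQ_iZ_iQ_i .$$
The operator $E_iY_i=E_iY_iQ_i$ commutes with $E_j$ for $j\ne i$. It therefore sends component $S$ to component $S\setminus\{i\}$, and vanishes there unless $i\in S$. So $A_Y$ lowers degree by one and $A_Y^*$ raises it by one. Similarly, $D$ preserves each component.

**Lemma 3.** *Let $Y,W\in\{Z,Z^*\}$.*

*(a) For every scalar $\varphi\in L^2$ and every $S\subseteq[n]$,*
$$\mathbb E\Big\|\sum_{i\in S}E_i(Y_i\varphi)\Big\|_{\rm HS}^2\le v^2\sum_{i\in S}\|Q_i\varphi\|_2^2 .$$

*(b) On vector functions of degree at most $\ell$, the operator $A_YA_W^*-\mathbb E[YW^*]$ has norm at most $\ell(2v^2+R^2)$.*

*Proof.* (a) By duality and the definition of $v$, every scalar $\psi\in L^2$ satisfies
$$\|\mathbb E[Y\psi]\|_{\rm HS}\le v\|\psi\|_2 .$$
Fix $\omega$, and let $\omega'$ be an independent copy, with expectation $\mathbb E'$. Let $\psi_i$ be $Q_i\varphi$ evaluated at $\omega$ with $\omega_i$ replaced by $\omega_i'$. Each $\psi_i$ is a centered function of $\omega_i'$ alone. By independence and centering,
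$$\sum_{i\in S}E_i(Y_i\varphi)(\omega)=\sum_{i\in S}\mathbb E'[Y_i(\omega')\psi_i]=\mathbb E'\Big[Y(\omega')\sum_{i\in S}\psi_i\Big].$$
The $\psi_i$ are orthogonal, so this matrix has squared Hilbert–Schmidt norm at most $v^2\sum_{i\in S}\mathbb E'|\psi_i|^2$. Now average over $\omega$.

(b) The operator preserves degree. It therefore suffices to bound its sesquilinear form on $f,g$ of degree at most $\ell$ with $\|f\|_2=\|g\|_2=1$. Expand
$$A_YA_W^*=\sum_{i,j}E_iY_iW_j^*E_j .$$

The terms with $i=j$ sum to
$$\sum_i\mathbb E[Y_iW_i^*]E_i=\mathbb E[YW^*]-\sum_i\mathbb E[Y_iW_i^*]Q_i .$$
By (2), the last sum contributes at most $R^2\sum_i\|Q_if\|_2\|Q_ig\|_2\le\ell R^2$ to the form.

For the other terms, consider the operators $\alpha^i_{xy}=E_i(Y_i)_{xy}$ and $\beta^j_{xy}=E_j(W_j)_{xy}$ on scalar functions. When $i\ne j$, the operators $\alpha^i_{xy}$ and $(\beta^j_{x'y})^*$ act on different coordinates, so they commute. Hence
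$$\langle f,E_iY_iW_j^*E_jg\rangle=\sum_{x,x',y}\langle f_x,\alpha^i_{xy}(\beta^j_{x'y})^*g_{x'}\rangle=\sum_{x,x',y}\langle\beta^j_{x'y}f_x,\alpha^i_{xy}g_{x'}\rangle .$$
Call the last expression $h_{ij}$, and define $h_{ii}$ by that same expression. Apply Cauchy–Schwarz, and then part (a) to each $f_x$ and each $g_{x'}$. For every $S\subseteq[n]$ this gives
$$\begin{aligned}\Big|\sum_{i,j\in S}h_{ij}\Big|^2&\le\Big(\sum_x\sum_{x',y}\Big\|\sum_{j\in S}\beta^j_{x'y}f_x\Big\|_2^2\Big)\Big(\sum_{x'}\sum_{x,y}\Big\|\sum_{i\in S}\alpha^i_{xy}g_{x'}\Big\|_2^2\Big)\\&\le v^4\Big(\sum_{j\in S}\|Q_jf\|_2^2\Big)\Big(\sum_{i\in S}\|Q_ig\|_2^2\Big).\end{aligned}$$
Taking $S=[n]$ and using (2) gives $|\sum_{i,j}h_{ij}|\le\ell v^2$. Taking $S=\{i\}$ and summing over $i$ gives $\sum_i|h_{ii}|\le\ell v^2$. Thus $|\sum_{i\ne j}h_{ij}|\le2\ell v^2$. ∎

Fix an integer $\ell\ge1$ and put
$$\theta=v\sqrt\ell+R\ell+\|\mathbb EZ^2-\rho I\|+\|M\|,\qquad F=AB-\rho .$$
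Suppose $\theta\le\frac12$, so that $\ell(2v^2+R^2)\le v\sqrt\ell+R\ell$. Let $f$ be a vector function and $\varphi$ a scalar function, both of degree at most $\ell$, and let $u$ be a deterministic unit vector. Then
$$\|Af\|_2,\ \|Bf\|_2\le(1+\theta)\|f\|_2, \tag{3}$$
$$\|Df\|_2,\ \|Ff\|_2\le\theta\|f\|_2, \tag{4}$$
$$\|A(\varphi u)\|_2,\ \|B^*(\varphi u)\|_2\le\theta\|\varphi\|_2 . \tag{5}$$

For (3), Lemma 3(b) with $W=Y$, together with (1), gives $\|A_Y^*f\|_2^2\le(1+\theta)\|f\|_2^2$. The same bound holds for $A_Y$ by duality, since $A_Yf$ again has degree at most $\ell$.

In (4), the bound on $F$ is Lemma 3(b) with $Y=Z$ and $W=Z^*$. The bound on $D$ follows from $|\langle g,Q_iZ_iQ_if\rangle|\le R\|Q_ig\|_2\|Q_if\|_2$ and (2).

Finally, (5) follows from Lemma 3(a) with $S=[n]$, and (2).

## 3. The factorization

Define the Chebyshev polynomials of $X$ by $P_{-1}=0$, $P_0=I$ and $P_{k+1}=XP_k-\rho P_{k-1}$. Equivalently, as formal power series,
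$$\sum_{k\ge0}w^kP_k=(1-wX+\rho w^2)^{-1}.$$

**Lemma 4.** *Let $Z$ be an independent sum or Gaussian, and assume (1). Fix $s\in(0,1)$, put $t=4/(1-s)^2$, and suppose $\theta<1/(4t)$. For $1\le k\le\ell$, $q=\lfloor\ell/k\rfloor$ and deterministic unit vectors $u,u'$,*
$$\mathbb E\|P_k\|^{2q}\le N(2ts^{-k})^{2q},\qquad \mathbb E|u^*P_ku'|^{2q}\le(5\theta t^2s^{-k})^{2q}. \tag{6}$$

*Proof.* First let $Z$ be an independent sum. We have the exact operator identity
$$1-wX+\rho w^2=(1-wA)(1-wB)-V,\qquad V=wD+w^2F. \tag{7}$$
Put $T=(1-wB)^{-1}(1-wA)^{-1}=\sum_{i,j\ge0}w^{i+j}B^iA^j$. Inverting (7) as a formal power series gives
$$\sum_kw^kP_k=T+\sum_{m\ge1}T(VT)^m .$$
Therefore
$$P_k=\sum_{i+j=k}B^iA^j+P_k', \tag{8}$$
where $P_k'$ is the coefficient of $w^k$ in $\sum_{m\ge1}T(VT)^m$.

*Step 1: bounds in low degree.* Let $f$ have degree at most $\ell-k$. The right side of (8) is a finite sum of words in $A,B,D,F$, each of length at most $k$. When such a word acts on $f$, every intermediate function has degree at most $\ell$. So each letter can be bounded by (3) or (4).

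Our assumption gives $\sum_{i,j\ge0}(s(1+\theta))^{i+j}\le t$ and $2\theta t\le\frac12$. The $k$-th coefficient of a series with nonnegative coefficients is at most $s^{-k}$ times its value at $s$. Hence
$$(k+1)(1+\theta)^k\le ts^{-k},\qquad \|P_k'f\|_2\le s^{-k}\sum_{m\ge1}t(2\theta t)^m\|f\|_2\le4\theta t^2s^{-k}\|f\|_2 .$$
Since $4\theta t\le1$, it follows that
$$\|P_kf\|_2\le2ts^{-k}\|f\|_2 . \tag{9}$$
The same bound holds for $P_k^*$, because $(X^*,\bar\rho)$ satisfies the same hypotheses as $(X,\rho)$.

Now let $\varphi$ be scalar of degree at most $\ell-k$. We claim that
$$\|u^*B^iA^j(\varphi u')\|_2\le\theta(1+\theta)^{k-1}\|\varphi\|_2\qquad(i+j=k).$$
If $j\ge1$, apply (5) to the rightmost $A$ and (3) to the other letters. If $j=0$, the scalar function $\chi=u^*B^k(\varphi u')$ has degree at most $\ell$, and
$$\|\chi\|_2^2=\langle B^*(\chi u),B^{k-1}(\varphi u')\rangle\le\theta\|\chi\|_2\,(1+\theta)^{k-1}\|\varphi\|_2 .$$
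This proves the claim. Summing the $k+1$ terms and adding the bound on $P_k'$ gives
$$\|(u^*P_ku')\,\varphi\|_2\le5\theta t^2s^{-k}\|\varphi\|_2 . \tag{10}$$

*Step 2: iteration.* Multiplication by $P_k$, $P_k^*$ or $u^*P_ku'$ raises degree by at most $k$. As $qk\le\ell$, we may apply (9) or (10) $q$ times in succession, starting from a constant function. Iterating (10) from $\varphi=1$ gives the second bound in (6). Iterating (9) from the coordinate vectors $e_x$ gives the first:
$$\mathbb E\|P_k\|^{2q}\le\mathbb E\operatorname{Tr}(P_k^*P_k)^q=\sum_{x=1}^N\|\underbrace{\cdots P_kP_k^*P_k}_{q\text{ factors}}\,e_x\|_2^2\le N(2ts^{-k})^{2q}.$$

*Step 3: the Gaussian case.* Replace each Gaussian coefficient by $m^{-1/2}$ times a sum of $m$ independent random signs. The result is an independent sum with the same second moments as $Z$, and with $R\to0$ as $m\to\infty$. So it satisfies (6) for large $m$, with a parameter tending to $\theta$. It converges in law to $Z$ by the central limit theorem. The integrands in (6) are nonnegative continuous functions of the matrix, so (6) passes to the limit by Fatou's lemma. ∎

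## 4. Proof of Theorem 2

Let $s=(1+\eta)^{-1/3}$, and let $\ell$ be the least integer with $s^\ell\le N^{-\kappa-3}$. Then $\ell\le K\log N$, so $\theta\le K\delta$. Thus Lemma 4 applies when $c$ is small.

Since $2k\lfloor\ell/k\rfloor\ge\ell$, Markov's inequality and (6) show that
$$\|P_k\|\le Ks^{-2k}\quad\text{and}\quad|u^*P_ku'|\le K\delta s^{-2k}\qquad\text{for all }1\le k\le\ell, \tag{11}$$
except with probability at most $\ell(N+1)s^\ell\le N^{-\kappa}$.

Assume (11). Let $|\lambda|\ge1+\eta$ and $w=1/\lambda$, so that $|w|\le s^3$. Put $G_\ell=\sum_{k=0}^{\ell-1}w^kP_k$. Summing geometric series gives
$$\|G_\ell\|\le K,\qquad|u^*G_\ell u'-u^*u'|\le K\delta .$$
The recurrence for $P_k$ gives
$$(1-wX+\rho w^2)G_\ell=I-w^\ell P_\ell+\rho w^{\ell+1}P_{\ell-1}.$$
By (11), the right side is within $Ks^\ell\le K/N$ of $I$. Hence $1-wX+\rho w^2=\lambda^{-1}(J(\lambda)-X)$ is invertible, and its inverse $G(\lambda)$ satisfies $\|G(\lambda)-G_\ell\|\le K/N\le K\delta$. ∎

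## 5. Proof of Theorem 1

**The change of variable.** The identity
$$J(\lambda)-J(\mu)=(\lambda-\mu)\Big(1-\frac{\rho}{\lambda\mu}\Big)$$
shows that $J$ is injective on $\{|\lambda|>1\}$ and $2$-Lipschitz on $\{|\lambda|\ge1\}$. Also, $J$ maps the unit circle into $\mathcal E_\rho$. Hence $|\lambda|>1+\varepsilon_2/2$ on the open set
$$\Lambda=\{\lambda:|\lambda|>1,\ J(\lambda)\notin\mathcal E_{\rho,\varepsilon_2}\}.$$

Moreover, $J$ maps $\Lambda$ onto $\mathbb C\setminus\mathcal E_{\rho,\varepsilon_2}$. To see this, rotate so that $\rho\ge0$. Given $z\notin\mathcal E_\rho$, let $\lambda=ae^{i\phi}$ be a root of largest modulus of $\lambda^2-z\lambda+\rho$. Then $a>0$, $a\ge\sqrt\rho$, and
$$z=J(\lambda)=(a+\rho/a)\cos\phi+i(a-\rho/a)\sin\phi .$$
If $a\le1$, then $0\le a\pm\rho/a\le1\pm\rho$, which would put $z$ in $\mathcal E_\rho$. So $a>1$. Thus $J$ is a biholomorphism from $\Lambda$ onto $\mathbb C\setminus\mathcal E_{\rho,\varepsilon_2}$.

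**Reduction to an $r\times r$ determinant.** Choose an $N\times r$ matrix $U$ with orthonormal columns such that $C=UU^*C$. The matrix $H=U^*CU$ has the same nonzero eigenvalues as $C$.

Apply Theorem 2, with $\eta=\varepsilon_2/2$ and exponent $\kappa+1$, to the $r^2$ entries of $U^*CG(\lambda)U$. With probability at least $1-N^{-\kappa}$, for all $\lambda\in\Lambda$ the matrix $J(\lambda)-X$ is invertible and
$$\Delta(\lambda):=U^*CG(\lambda)U-H\quad\text{satisfies}\quad\|\Delta(\lambda)\|\le K\delta .$$
Work on this event. Sylvester's determinant identity gives
$$\det(J(\lambda)-X-C)=\lambda^{-r}\det(J(\lambda)-X)\,\det(\lambda-H-\Delta(\lambda)).$$
For $0\le t\le1$, define the holomorphic function $f_t(\lambda)=\det(\lambda-H-t\Delta(\lambda))$ on $\Lambda$. The eigenvalues of $X+C$ outside $\mathcal E_{\rho,\varepsilon_2}$ are exactly the images under $J$ of the zeros of $f_1$, with multiplicity. The zeros of $f_0$ are the eigenvalues $\mu_1,\dots,\mu_j$ of $C$ that give the predicted outliers $\zeta_i=J(\mu_i)$.

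**Counting zeros.** Suppose $f_t(\lambda)=0$. Then $|\lambda|\le b+K\delta$, and $\lambda-H$ has a singular value at most $K\delta$. Hence $|\det(\lambda-H)|\le K\delta$. So $\lambda$ lies within $\tau=(K\delta)^{1/r}$ of an eigenvalue $\mu$ of $H$.

Take $c$ so small that $2\tau<\min(\varepsilon_2-\varepsilon_1,\varepsilon_3-\varepsilon_2)$. Then $|\mu|>1$ and $J(\mu)\notin\mathcal E_{\rho,\varepsilon_1}$. By the hypothesis on $C$, $\mu$ is one of the $\mu_i$.

All zeros of all the $f_t$ therefore lie in the union $\Gamma$ of the closed discs of radius $\tau$ about $\mu_1,\dots,\mu_j$. This is a compact subset of $\Lambda$, because $J(\mu_i)\notin\mathcal E_{\rho,\varepsilon_3}$ and hence $|\mu_i|>1+\varepsilon_3/2$.

By Rouché's theorem, the number of zeros of $f_t$ in each connected component of $\Gamma$ is locally constant in $t$, and hence constant. Each component has diameter at most $2r\tau$. So $f_1$ has exactly $j$ zeros, and they can be matched with the $\mu_i$ within distance $2r\tau$. Applying $J$ gives $|z_i-\zeta_i|\le4r\tau$. ∎

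This completes the proof of Han's master theorem.

## 6. Band matrices and products

We now recover the remaining results of [H1], namely Theorems 1.4, 1.9, 1.18 and 1.20 there, under weaker hypotheses.

Let $X=d^{-1/2}(g_{xy})$ be supported on the edges of a $d$-regular graph on $[N]$. The entries $g_{xy}$ on edges are centered and have variance one. There are two models.

* **Independent:** the graph is directed and has no loops, the entries are independent, and $\rho=0$.
* **Elliptic:** the graph is undirected and may have loops. The pairs $(g_{xy},g_{yx})$ with $x\le y$ are independent, and $\mathbb Eg_{xy}g_{yx}=\rho$ on edges with $x\ne y$.

**Corollary 5.** *Suppose that one of the following holds, and that the corresponding $\delta_N$ tends to $0$.*

1. *The entries are jointly Gaussian, and $\delta_N=(\log N/d)^{1/2}$.*
2. *The entries satisfy $|g_{xy}|\le L_N$, and $\delta_N=L_Nd^{-1/2}\log N$.*
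3. *There are no loops. The entries, or the pairs in the elliptic model, are taken from the first $O(Nd)$ terms of a single i.i.d. sequence with finite $p$-th moment, $p>4$. Here $\delta_N=(Nd)^{1/p}d^{-1/2}\log N$.*

*Let $C_N$ satisfy the hypotheses of Theorem 1 with fixed parameters. Then almost surely, for all large $N$, the conclusion of Theorem 1 holds for $X+C_N$ with error $O(\delta_N^{1/r})$.*

The conditions compare as follows.

| Entries | Condition in [H1] | Condition here |
|---|---|---|
| Gaussian | $d\gg(\log N)^3$ | $d\gg\log N$ |
| Bounded | $d\gg L_N^2(\log N)^4$ | $d\gg L_N^2(\log N)^2$ |
| Finite $p$-th moment | $d\gg N^{\frac2{p-2}}(\log N)^{\frac{4p}{p-2}}$, symmetric law | $d\gg N^{\frac2{p-2}}(\log N)^{\frac{2p}{p-2}}$ |

*Proof.* Take as independent summands the restrictions of $X$ to the sets of positions $\{(x,y),(y,x)\}$. The norm of a summand is the largest modulus of its entries. By independence, $\mathbb EXX^*$, $\mathbb EX^*X$ and $\mathbb EX^2$ are diagonal, and
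$$\mathbb EXX^*=\mathbb EX^*X=I,\qquad\|\mathbb EX^2-\rho I\|\le2/d,\qquad v^2\le2/d .$$
In cases 1 and 2 this gives $\delta=O(\delta_N)$. Apply Theorem 1 with $\kappa=2$, and then the Borel–Cantelli lemma.

In case 3 put $L=(Nd)^{1/p}$ and $h_{xy}=g_{xy}\mathbf 1_{|g_{xy}|>L}$. By Borel–Cantelli, the largest modulus among the first $n$ terms of an i.i.d. sequence with finite $p$-th moment is almost surely $o(n^{1/p})$. So almost surely, for large $N$, the matrix $X$ equals $X'=d^{-1/2}(g_{xy}-h_{xy})$.

Write $X'=M+Z$ with $M=\mathbb EX'$. Truncation does not increase the variances, so (1) and $v^2\le2/d$ hold for $Z$. We may take $R=2Ld^{-1/2}$. The moment assumption gives
$$\mathbb E|h_{xy}|=O\Big(\frac{L}{Nd}\Big),\qquad \mathbb E|h_{xy}|^2=O\Big(\frac{L^2}{Nd}\Big).$$
Bounding $\|M\|$ by its largest absolute row or column sum gives $\|M\|=O(Ld^{-1/2})$. Applying Cauchy–Schwarz to each pair of entries gives $\|\mathbb EZ^2-\rho I\|=O(Ld^{-1/2})$. Thus $\delta=O(\delta_N)$ for $X'$, and we conclude as before. ∎

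**Corollary 6.** *Fix $m\ge2$ and $\varepsilon>0$. Let $X^{(1)},\dots,X^{(m)}$ be independent matrices, all satisfying the same case of Corollary 5, with possibly different graphs and parameters $\rho$. Let $C^{(1)},\dots,C^{(m)}$ be deterministic, of bounded rank and norm. Suppose that $\prod_kC^{(k)}$ has no eigenvalue with modulus in $[1+\varepsilon,1+3\varepsilon]$. Then almost surely, for large $N$, the eigenvalues of $\prod_k(X^{(k)}+C^{(k)})$ of modulus greater than $1+2\varepsilon$ can be matched bijectively with those of $\prod_kC^{(k)}$, with error $o(1)$.*

*Proof.* In case 3, first truncate each factor as above. Form the $mN\times mN$ matrices $\mathcal X$ and $\mathcal C$ whose $(k,k+1)$ blocks are $X^{(k)}$ and $C^{(k)}$, with indices modulo $m$, and whose other blocks vanish.

The centered part $\mathcal Z$ of $\mathcal X$ satisfies (1), and $\mathbb E\mathcal Z^2=0$ by independence. The parameters $v$, $R$ and $\|M\|$ of $\mathcal X$ are the maxima of those of the factors. Block elimination gives
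$$\det(z-\mathcal X-\mathcal C)=\det\Big(z^m-\prod_k(X^{(k)}+C^{(k)})\Big),$$
and likewise for $\mathcal C$ alone.

Apply Theorem 1 with $\rho=0$, $\kappa=2$ and $\varepsilon_a=(1+a\varepsilon)^{1/m}-1$ for $a=1,2,3$, followed by Borel–Cantelli. Taking $m$-th powers matches the two lists of eigenvalues within $o(1)$, with each list repeated $m$ times. This defines an $m$-regular bipartite multigraph between the lists, which has a perfect matching by Hall's theorem. ∎

**Remark (the condition on $v$ is optimal).** Fix any $a>0$, and take $d\sim a\log N$ with $d$ dividing $N$. Let $X$ be block diagonal with $N/d$ independent complex Ginibre blocks of size $d$ and entry variance $1/d$. Then $\rho=0$ and $v\sqrt{\log N}\to a^{-1/2}$.

Kostlan's theorem [K] states that the squared moduli of the eigenvalues of one block are distributed, as a multiset, like $\gamma_1/d,\dots,\gamma_d/d$, where the $\gamma_k$ are independent $\mathrm{Gamma}(k,1)$ variables. For fixed $x>0$, Cramér's theorem gives
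$$\mathbb P(\gamma_d/d>1+x)=N^{-a(x-\log(1+x))+o(1)} .$$
Choose $x>0$ with $a(x-\log(1+x))<1$. With probability tending to one, some block then has an eigenvalue of modulus greater than $\sqrt{1+x}$. So if the conclusion is to hold for every $\varepsilon$, the condition $v\sqrt{\log N}\to0$ cannot be replaced by any fixed positive upper bound. See [H2] for a related example.
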